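# A short proof of the Kunikawa–Sakurai Liouville theorems, with the sharp growth exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunikawa and Sakurai proved two Liouville theorems for the harmonic map heat flow along ancient super Ricci flows, and a third for harmonic maps, by three separate arguments. We deduce all three from one short maximum principle computation, and we prove the required properties of the reduced distance directly. For positively curved targets and domains of dimension $m\ge2$, the same computation raises the admissible growth exponent from $1/2$ to $m/(m-1)$. The shrinking sphere shows that this exponent is optimal.

## 1. Introduction

### Setting

Let $g(\tau)$, $\tau\in[0,\infty)$, be a smooth family of complete metrics on a connected $m$-manifold $M$. Put
$$h=\tfrac12\partial_\tau g,\qquad H=\operatorname{tr}h,\qquad \Box=\Delta+\partial_\tau .$$
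For a tangent vector $V$, put
$$
\begin{aligned}
\mathcal D(V)&=-\partial_\tau H-\Delta H-2|h|^2+4\operatorname{div}h(V)-2\langle\nabla H,V\rangle+2\operatorname{Ric}(V,V)-2h(V,V),\\
Z(V)&=-\partial_\tau H-2\langle\nabla H,V\rangle+2h(V,V).
\end{aligned}
$$
We make the same assumptions as [KS2]. The flow is *admissible*, meaning that for each $T$ there is a constant $c_T\ge0$ with $h\ge-c_Tg$ on $M\times[0,T]$. Moreover,
$$\operatorname{Ric}\ge h,\qquad \mathcal D\ge0,\qquad Z\ge0,\qquad H\ge0. \tag{A}$$
In [KS2] the condition $Z\geq0$ is written $\mathcal H(V)\ge-H/\tau$.

Fix $x_0\in M$. For $\tau>0$ define
$$\Lambda(x,\tau)=\inf_\gamma\ 2\sqrt\tau\int_0^\tau\sqrt t\,\Big(H+\Big|\frac{d\gamma}{dt}\Big|^2\Big)\,dt, \tag{1}$$
where $\gamma(0)=x_0$, $\gamma(\tau)=x$, and the integrand is evaluated at time $t$. Thus $\Lambda=4\tau\ell$, where $\ell$ is Perelman's reduced distance. Set
$$\mathfrak d=\sqrt\Lambda,\qquad r=\mathfrak d+\sqrt\tau .$$
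All growth conditions refer to the limit $r\to\infty$.

Let $(N,g_N)$ be a complete Riemannian manifold, and let $\rho$ be the distance from a point $y_0\in N$. Throughout, $u:M\times[0,\infty)\to N$ is a smooth solution of the backward harmonic map heat flow $\Delta u+\partial_\tau u=0$, where $\Delta u$ is the tension field.

For $\kappa>0$, let $U_\kappa=\{\rho<\pi/(2\sqrt\kappa)\}$. We say that $N$ satisfies $(\mathrm T_\kappa)$ if $\sec_N\le\kappa$ and $U_\kappa$ does not meet the cut locus of $y_0$. Finally, put
$$k=\max\{m,2\},\qquad \theta=1-\frac1k\in\Big[\frac12,1\Big).$$

**Theorem 1.** *Let $g(\tau)$ be admissible and satisfy (A). Then $u$ is constant in each of the following cases.*

*(a) $N$ is simply connected, $\sec_N\le0$, and $\rho\circ u=o(r)$.*

*(b) $N$ satisfies $(\mathrm T_\kappa)$, the image of $u$ lies in $U_\kappa$, and*
$$\frac1{\cos(\sqrt\kappa\,\rho\circ u)}=o\big(r^{k/(k-1)}\big).$$

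*For every $m\ge2$, statement (b) becomes false if $o$ is replaced by $O$.*

### Previous results

For harmonic maps from a fixed manifold with $\operatorname{Ric}\ge0$, part (a) is due to Cheng [Che]. In the same setting, Choi [Cho] proved (b) for maps into a strictly smaller concentric ball. For ancient solutions on a fixed manifold, (a) is due to Souplet and Zhang [SZ] when $N=\mathbb R$, and to Wang [W] in general. Along super Ricci flows, Guo, Philipowski and Thalmaier [GPT] obtained Liouville theorems under different hypotheses by stochastic methods, and Kunikawa and Sakurai [KS1] proved (a) for $N=\mathbb R$.

The best results I know in the present setting are those of [KS2]:

- Theorem 2.1 there is part (a).
- Theorem 2.2 there is part (b) under the stronger condition $o(r^{1/2})$.
- Theorem 2.6 there is part (b) for harmonic maps on a fixed manifold with $\operatorname{Ric}\ge0$, under the condition $o(d)$, where $d=d(x_0,\cdot)$.

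Theorem 1 contains all three. For the third, take $g$ and $u$ independent of $\tau$. Then (A) holds and $\mathfrak d=d$.

In [KS2], the first two results are proved by two separate Souplet–Zhang cut-off arguments, using reduced distance estimates quoted from [KS1]. The third uses a refined Kato inequality, integral estimates, the Li–Schoen mean value inequality and volume comparison. The later papers [CQ, LYZ] treat fixed metrics with a drift term, which we do not consider. They use the same cut-off method and also obtain the exponent $1/2$.

### What is new

The proof below replaces the three arguments of [KS2] by one. It uses no specially constructed cut-off function and none of the integral theory just listed. There are three simplifications.

1. **A fractional power.** The proofs in [KS2, CQ, LYZ] divide $|du|$ by a shifted cosine $v$. We divide by $v^\theta$, which is allowed because the curvature term in Bochner's formula carries a factor $1-1/m$. Since $\theta<1$, one convexity inequality then handles all the gradient terms.
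2. **One estimate for both targets.** A Cartan–Hadamard manifold satisfies $(\mathrm T_\kappa)$ for every $\kappa>0$. Part (a) follows from the estimate for (b) by letting $\kappa$ depend on the scale.
3. **A direct barrier for $\Lambda$.** When curves are parametrized on a fixed interval, the barrier inequality $\Box\Lambda\le2m$ follows by differentiating under the integral sign. The $\mathcal L$-cut locus plays no role.

To my knowledge, the exponent in (b) and its sharpness are also new. The inequalities of Lemma 2 are known [P, M, KS1], and we use Perelman's moving frame to prove them. The use of barriers is Calabi's [Ca]. Quadratic cut-offs appear in [Che, EH], the shifted cosine goes back to [Cho], and the factor $1-1/m$ is familiar from gap theorems such as [S].

Besides elementary calculus of variations and Riemannian geometry, we use only the Eells–Sampson Bochner formula and the Hessian comparison theorem. Both are stated in Section 3.

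## 2. The reduced distance

Substituting $t=\tau s^2$ in (1) gives $\Lambda(x,\tau)=\inf_\gamma\mathcal E(\gamma,\tau)$, where $\gamma:[0,1]\to M$ runs from $x_0$ to $x$ and
$$\mathcal E(\gamma,\tau)=\int_0^1\Big(|\gamma'(s)|^2_{g(\tau s^2)}+4\tau^2s^2H(\gamma(s),\tau s^2)\Big)\,ds. \tag{2}$$
This formula also defines $\Lambda$ at $\tau=0$. Let
$$\Omega_R=\{(x,\tau)\in M\times[0,\infty):\ \Lambda(x,\tau)+\tau\le R^2\}.$$

**Lemma 2.** *The function $\Lambda$ is lower semicontinuous, and each $\Omega_R$ is compact. Near each point $p=(x,\tau)$ with $\tau>0$ there is a smooth function $B\ge\Lambda$ such that, at $p$,*
$$B=\Lambda,\qquad \Box B\le2m,\qquad |\nabla B|^2\le12\Lambda .$$

*Proof.* **Compactness.** Admissibility gives $g(t)\ge e^{-2c_TT}g(0)$ for $t\le T$. Since $H\ge0$, bounds on $\tau_j$ and $\mathcal E(\gamma_j,\tau_j)$ give a bound on the $g(0)$-energy of $\gamma_j$. By completeness, such curves from $x_0$ stay in a compact set. Along a subsequence, $\tau_j\to\tau$, and $\gamma_j\to\gamma$ uniformly and weakly in $W^{1,2}$. Then
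$$\mathcal E(\gamma,\tau)\le\liminf\mathcal E(\gamma_j,\tau_j).$$
This proves the first two assertions and shows that the infimum is attained. Minimizers are smooth on $[0,1]$, because the integrand in (2) is a smooth positive definite quadratic form in $\gamma'$ plus a smooth potential.

**The barrier.** Let $\gamma$ be a minimizer for $p$, and write $t=\tau s^2$. Tensors and covariant derivatives at $\gamma(s)$ are taken at time $t$. For $s>0$ put $X=d\gamma/dt$, so that $s\gamma'=2tX$.

Choose an orthonormal basis $E_i(1)$ at $p$, and extend it along $\gamma$ by solving
$$D_sE_i=-2\tau s\,h(E_i).$$
Since $\partial_tg=2h$, the frame $E_i(s)$ is $g(t)$-orthonormal. For small $a\in\mathbb R^m$ set
$$\gamma_a(s)=\exp^{g(t)}_{\gamma(s)}\Big(s\sum_i a_iE_i(s)\Big).$$
Then $\gamma_a(0)=x_0$, and $a\mapsto\gamma_a(1)$ is a normal chart for $g(\tau)$ at $x$. For $\tau'$ near $\tau$, define
$$B(\gamma_a(1),\tau')=\mathcal E(\gamma_a,\tau').$$
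The curves $\gamma_a$ do not depend on $\tau'$. The function $B$ is smooth, $B\ge\Lambda$, and $B(p)=\Lambda(p)$.

**The bound on $\Box B$.** Differentiating (2) in $\tau$ gives
$$\partial_\tau B(p)=\int_0^1\Big[8tH+4t^2\big(\partial_\tau H+2h(X,X)\big)\Big]ds. \tag{3}$$

Next, $\Delta B(p)=\sum_i\partial_{a_i}^2\mathcal E(\gamma_a,\tau)|_{a=0}$. Fix $i$ and let $Y=sE_i$. At a given $s$, freeze the metric at $g(t)$. The usual pointwise second variation formula is
$$\partial_{a_i}^2|\gamma_a'|^2\big|_{a=0}=2|D_sY|^2-2\langle\operatorname{Rm}(Y,\gamma')\gamma',Y\rangle+2\langle D_sW,\gamma'\rangle ,$$
where $W(\tilde s)$ is the acceleration of $a_i\mapsto\gamma_a(\tilde s)$ at $a=0$ in the frozen metric.

That curve is a geodesic of $g(\tau\tilde s^2)$. So, in terms of Christoffel symbols,
$$W(\tilde s)=\big(\Gamma(t)-\Gamma(\tau\tilde s^2)\big)\big(Y(\tilde s),Y(\tilde s)\big).$$
At $\tilde s=s$ we therefore have $W=0$ and $D_sW=-2\tau s\,(\partial_t\Gamma)(Y,Y)$. The variation formula for the Levi-Civita connection is
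$$\langle(\partial_t\Gamma)(Y,Y),V\rangle=2(\nabla_Yh)(Y,V)-(\nabla_Vh)(Y,Y).$$
It gives
$$2\langle D_sW,\gamma'\rangle=-8t^2\big[2(\nabla_{E_i}h)(E_i,X)-(\nabla_Xh)(E_i,E_i)\big].$$
Also $D_sY=E_i-2t\,h(E_i)$, and the potential term in (2) contributes $4t^2\nabla^2H(E_i,E_i)$. Summing over $i$,
$$\Delta B(p)=\int_0^1\Big[2m-8tH+4t^2\big(2|h|^2-2\operatorname{Ric}(X,X)-4\operatorname{div}h(X)+2\langle\nabla H,X\rangle+\Delta H\big)\Big]ds .$$
Adding (3), we obtain
$$\Box B(p)=2m-4\int_0^1t^2\,\mathcal D(X)\,ds\le2m. \tag{4}$$

**The bound on $\nabla B$.** We now use the parameter $t$. For a variation field $Y$ vanishing at $t=0$, the first variation of the functional in (1) is
$$4\tau\langle X,Y\rangle\big|_{t=\tau}+2\sqrt\tau\int_0^\tau\sqrt t\,\Big\langle\nabla H-2D_tX-4h(X)-\frac Xt,\ Y\Big\rangle dt .$$
Since $\gamma$ minimizes, it follows that $2D_tX=\nabla H-4h(X)-X/t$ and $\nabla B(p)=4\tau X(\tau)$. Hence
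$$\frac d{dt}\big(H+|X|^2\big)=\partial_\tau H+\langle\nabla H,X\rangle+2h(X,X)+2\langle D_tX,X\rangle=-Z(X)-\frac{|X|^2}t\le0 .$$
As $H\ge0$, we get $H+|X|^2\ge|X(\tau)|^2$ on $(0,\tau]$. Inserting this into (1) gives
$$\Lambda(p)\ge\tfrac43\tau^2|X(\tau)|^2=\tfrac1{12}|\nabla B(p)|^2. \qquad\blacksquare$$

## 3. The gradient estimate

**Proposition 3.** *Suppose that $N$ satisfies $(\mathrm T_\kappa)$ and $u(\Omega_R)\subset U_\kappa$. Let $\mu=\min_{\Omega_R}\cos(\sqrt\kappa\,\rho\circ u)>0$. Then*
$$\sqrt\kappa\,|du|\le\frac{16\sqrt k}{R\,\mu^{\theta}}\qquad\text{on }\ \Omega_{R/2}\cap\{\tau>0\}.$$

*Proof.* Put
$$f=\sqrt\kappa\,|du|,\qquad \delta=\mu/2,\qquad v=\cos(\sqrt\kappa\,\rho\circ u)-\delta .$$
Then $\delta\le v\le1$ on $\Omega_R$.

**Two differential inequalities.** Write $u_i=du(e_i)$ for an orthonormal basis $e_i$. The Bochner formula [ES] states that
$$\tfrac12\Delta|du|^2=|\nabla du|^2+\langle\nabla\Delta u,du\rangle+\langle\operatorname{Ric},u^*g_N\rangle-\sum_{i,j}\langle\operatorname{Rm}^N(u_i,u_j)u_j,u_i\rangle .$$
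The last sum is at most
$$\kappa\sum_{i\ne j}|u_i|^2|u_j|^2=\kappa\Big(|du|^4-\sum_i|u_i|^4\Big)\le\theta\kappa|du|^4,$$
by Cauchy–Schwarz. Now add the identity $\tfrac12\partial_\tau|du|^2=\langle\nabla\partial_\tau u,du\rangle-\langle h,u^*g_N\rangle$. The flow equation and $\operatorname{Ric}\ge h$ give
$$\tfrac12\Box|du|^2\ge|\nabla du|^2-\theta\kappa|du|^4 .$$
Since $|\nabla|du||\le|\nabla du|$, it follows that
$$\Box f\ge-\theta f^3\qquad\text{where }f>0. \tag{5}$$

Under $(\mathrm T_\kappa)$, the Hessian comparison theorem [GW] states that
$$\nabla^2\rho\ge\sqrt\kappa\cot(\sqrt\kappa\rho)\,(g_N-d\rho^2)\qquad\text{on }U_\kappa\setminus\{y_0\}.$$
So the smooth function $\cos(\sqrt\kappa\rho)$ has Hessian at most $-\kappa\cos(\sqrt\kappa\rho)\,g_N$ on $U_\kappa$. The chain rule and the flow equation give
$$\Box v\le-f^2(v+\delta). \tag{6}$$

**The maximum principle.** Let $q\in\Omega_{R/2}$ have time coordinate $\tau_q>0$. We may assume $f(q)>0$. The function
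$$F=(R^2-\Lambda-\tau)\,\frac f{v^{\theta}}$$
is upper semicontinuous on the compact set $\Omega_R\cap\{\tau\ge\tau_q\}$. It therefore attains a positive maximum there, at some point $p$.

Let $B$ be the barrier at $p$ from Lemma 2, and put $\eta=R^2-B-\tau$. Near $p$ we have $0<\eta\le R^2-\Lambda-\tau$, with equality on the right at $p$. So a neighbourhood of $p$ lies in $\Omega_R$, and the smooth function
$$G=\log\eta+\log f-\theta\log v$$
has a local maximum at $p$ relative to $\{\tau\ge\tau_q\}$. At $p$ we thus have $\nabla G=0$, $\Delta G\le0$ and $\partial_\tau G\le0$.

Since $(1-\theta)k=1$, the equation $\nabla G=0$ can be written
$$\nabla\log f=\theta\,\nabla\log v+(1-\theta)(-k\nabla\log\eta).$$
By convexity of the squared norm,
$$|\nabla\log f|^2\le\theta|\nabla\log v|^2+k|\nabla\log\eta|^2 .$$
Combining this with (5), (6) and $\Box\eta\ge-(2m+1)$, we find at $p$ that
$$
\begin{aligned}
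0\ge\Box G&=\frac{\Box\eta}\eta+\frac{\Box f}f-\theta\frac{\Box v}v-|\nabla\log\eta|^2-|\nabla\log f|^2+\theta|\nabla\log v|^2\\
&\ge-\frac{2m+1}\eta+\frac{\theta\delta f^2}v-(k+1)\frac{|\nabla\eta|^2}{\eta^2}.
\end{aligned}
$$
At $p$ we also have $|\nabla\eta|^2\le12\Lambda$ and $\eta+\Lambda\le R^2$. Therefore
$$\frac{\theta\delta\,\eta^2f^2}v\le(2m+1)\eta+12(k+1)\Lambda\le18kR^2. \tag{7}$$
Because $\theta\ge\frac12$ and $v\ge\delta$, this yields
$$F(p)^2\le36kR^2\,\delta^{-1}v^{1-2\theta}\le36kR^2\delta^{-2\theta}.$$
Finally, $q\in\Omega_{R/2}$ and $v(q)\le1$, so
$$\tfrac34R^2f(q)\le F(q)\le F(p)\le12\sqrt k\,R\,\mu^{-\theta}. \qquad\blacksquare$$

## 4. Proof of Theorem 1

We have $r\le\sqrt2R$ on $\Omega_R$, and each set $\{r\le R_0\}$ lies in the compact set $\Omega_{R_0}$. Hence, if a nonnegative continuous function is $o(r^b)$ with $b>0$, its maximum on $\Omega_R$ is $o(R^b)$.

Fix a point $q$ with positive time coordinate. It lies in $\Omega_{R/2}$ for all large $R$.

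**Case (b).** The hypothesis gives $\mu^{-1}=o(R^{1/\theta})$, that is, $\mu^{-\theta}=o(R)$. Letting $R\to\infty$ in Proposition 3 gives $du(q)=0$.

**Case (a).** Let $A=1+\max_{\Omega_R}\rho\circ u$, so that $A=o(R)$, and take $\kappa=A^{-2}$. By the Cartan–Hadamard theorem the cut locus of $y_0$ is empty, so $(\mathrm T_\kappa)$ holds. On $\Omega_R$ we have $\sqrt\kappa\,\rho\circ u\le1$. Thus $u(\Omega_R)\subset U_\kappa$ and $\mu\ge\cos1>\frac12$. Proposition 3 gives
$$|du|(q)\le32\sqrt k\,A/R\longrightarrow0 .$$

In both cases $du=0$ for $\tau>0$. Hence $\partial_\tau u=-\Delta u=0$ there, and $u$ is constant by connectedness and continuity.

**Sharpness.** Let $m\ge2$, $M=S^m$ and $g(\tau)=2(m-1)(1+\tau)g_{S^m}$. Then
$$h=\operatorname{Ric}=\frac g{2(1+\tau)},\qquad H=\frac m{2(1+\tau)},\qquad -\partial_\tau H=2|h|^2 .$$
So the flow is admissible, $\mathcal D=0$, and (A) holds.

Let $N$ be the unit sphere $S^{m+1}\subset\mathbb R^{m+1}\times\mathbb R$, with $y_0=(0,1)$ and $\kappa=1$. Consider
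$$u(x,\tau)=\big(x\sin\alpha(\tau),\ \cos\alpha(\tau)\big),\qquad 0<\alpha<\pi/2 .$$
Put $\lambda=\frac m{2(m-1)(1+\tau)}$. The coordinate functions on $M$ satisfy $\Delta x=-\lambda x$, and $|du|^2=\lambda\sin^2\alpha$. In Euclidean components the flow equation is $\Box u^j+|du|^2u^j=0$, which reduces to $\alpha'=\lambda\sin\alpha\cos\alpha$. A solution is given by
$$\tan\alpha=(1+\tau)^{\frac m{2(m-1)}} .$$
The resulting map is nonconstant and takes values in the open hemisphere $U_1$. Since $\sqrt\tau\le r$, it satisfies
$$\frac1{\cos(\rho\circ u)}=\Big(1+(1+\tau)^{\frac m{m-1}}\Big)^{1/2}=O\big(r^{m/(m-1)}\big). \qquad\blacksquare$$

This example uses a moving metric. We do not claim that the exponent is optimal for harmonic maps on a fixed manifold.

## 5. The local estimates of Kunikawa and Sakurai

The same computation recovers the local estimates in [KS2, Theorems 4.1 and 5.1]. There, the first two conditions in (A) are weakened to
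$$\operatorname{Ric}\ge h-Kg,\qquad \mathcal D(V)\ge-2K(H+|V|^2),$$
with $K\ge0$, and one works on $Q_{R,T}=\{\mathfrak d\le R,\ 0<\tau\le T\}$.

Since $t^2\le\tau^2s^2$, the identity in (4) now gives $\Box B\le2m+2K\Lambda$. Inequality (5) becomes $\Box f\ge-\theta f^3-Kf$. Take $2\delta=\inf_{Q_{R,T}}\cos(\sqrt\kappa\,\rho\circ u)$, and replace the cut-off $R^2-\Lambda-\tau$ by $1-\Lambda/R^2-\tau/T$. Then (7) becomes
$$\frac{\theta\delta\,\eta^2f^2}v\le\frac{2m+12(k+1)}{R^2}+\frac1T+3K .$$
The new cut-off is at least $\frac12$ on $Q_{R/2,T/4}$. So on that set,
$$\sqrt\kappa\,|du|\le C_m\Big(\frac1R+\frac1{\sqrt T}+\sqrt K\Big)\Big(\frac v\delta\Big)^{\theta}. \tag{8}$$

The function $v$ is the denominator in [KS2, Theorem 5.1], and $(v/\delta)^\theta\le v/\delta$. Thus (8) gives that theorem, with the first power of $\sup 1/\cos(\sqrt\kappa\,\rho\circ u)$ in place of its square.

If $N$ is Cartan–Hadamard and $2\rho\circ u\le A$ on $Q_{R,T}$, take $\kappa=A^{-2}$. Then $v/\delta\le4$ and $A^2-\rho^2\circ u\ge\frac34A^2$, so (8) gives [KS2, Theorem 4.1].
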